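# A short proof of stability for the Yamabe quotient of domains in ℝ³

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazurowski and Yao proved that a smooth bounded domain in $\mathbb R^3$ with connected boundary and nearly maximal Yamabe quotient is pinched between two nearly equal concentric balls, is Gromov–Hausdorff close to a ball, and is diffeomorphic to a ball. We give a short proof that uses only classical tools. All three conclusions come from one differential inequality for the harmonic radius. The proof also improves the rate.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain and let $B$ be the unit ball. The mean curvature $H$ is normalized so that $H=2$ on $\partial B$. Put
$$\mathcal E(f)=\int_\Omega|\nabla f|^2+\frac14\int_{\partial\Omega}Hf^2 .$$
The Yamabe quotient and the Sobolev quotient are the conformal invariants
$$Q(\Omega)=\inf_{f\in H^1}\frac{\mathcal E(f)}{\|f\|_{L^6(\Omega)}^2},\qquad Q(\Omega,\partial\Omega)=\inf_{f\in H^1}\frac{\mathcal E(f)}{\|f\|_{L^4(\partial\Omega)}^2}.$$

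**Previous results.** Escobar [E1, E2] showed that balls are the only maximizers of either quotient. The maximal values are $Q(B)=\frac34\pi^{4/3}$ and $Q(B,\partial B)=\sqrt\pi$.

Mazurowski and Yao [MY] proved the stability theorem described in the abstract, for both quotients. In their version, a deficit of order $\varepsilon^9$ gives $\varepsilon$-closeness. I know of no other proof of their theorem. Mukherjee and Sarkar [MS] obtained the optimal quadratic rate for the Sobolev quotient, but in dimension three they assume that the domain is already $C^2$-close to a ball.

The following statement contains Theorems 1–3 of [MY] and their analogues for the Sobolev quotient.

**Theorem.** *There are absolute constants $\delta_0,C>0$ with the following property. Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain with connected boundary, let $0<\delta\le\delta_0$, and suppose that*
$$Q(\Omega)\ge(1-\delta)Q(B)\qquad\text{or}\qquad Q(\Omega,\partial\Omega)\ge(1-\delta)Q(B,\partial B).\tag{1}$$
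*Put $\varepsilon=C\delta^{1/4}$. Then there are a point $x_0$ and a radius $r>0$ such that:*

*(a) $B(x_0,r)\subset\Omega\subset B(x_0,(1+\varepsilon)r)$;*

*(b) $r^{-1}\Omega$, with its length metric, is within Gromov–Hausdorff distance $\varepsilon$ of $B$;*

*(c) $\Omega$ is diffeomorphic to $B$, and $\overline\Omega$ is diffeomorphic to $\overline B$.*

**What is new.** From [MY] we keep the inversion, the test function, and the idea of selecting a good level set of the capacitary potential. No result of [MY] is assumed. The rest of their argument is replaced as follows.

| In [MY] | Here |
|---|---|
| The De Lellis–Müller theorem [DM] on nearly umbilical surfaces | An average of one first variation identity (Lemma 1) |
| Three inequalities of Miao [Mi], a refinement of one of them, and an absolute continuity result from [AMO] | Convexity of one function (Lemma 2) |
| A capacity estimate for dented balls, the medial axis, Lieutier's nonsmooth flow [L], and a min–max argument with case analysis | A Hessian estimate for the harmonic radius, integrated along gradient lines (Lemmas 3 and 4) |

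The last row is the main new idea. Sections 2–5 contain the whole proof. An optional appendix sharpens $\delta^{1/4}$ to $\delta^{1/2}$.

**Notation and tools.** Let $K$ be a compact region with smooth boundary. We write $R(K)$ for the radius of the smallest closed ball containing $K$. The capacitary potential $u$ of $K$ is harmonic outside $K$, equals $1$ on $K$, and tends to $0$ at infinity. We set $\operatorname{cap}(K)=\lim_{z\to\infty}|z|u(z)$, so that the capacity of a ball is its radius. For a closed surface $\Sigma$ we put
$$w(\Sigma)=\int_\Sigma H^2-16\pi .$$
The letter $C$ denotes absolute constants.

Besides Gauss–Bonnet and textbook facts on harmonic functions and Morse functions, we use two classical theorems.

- The Poincaré–Faber–Szegő inequality [PS]: $\operatorname{cap}(K)\ge(3\operatorname{vol}(K)/4\pi)^{1/3}$.
- Alexander's theorem, used only for the statement about $\overline\Omega$: a smoothly embedded 2-sphere in $\mathbb R^3$ bounds a smooth closed ball.

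## 2. Willmore energy and capacity

**Lemma 1.** *Let $K$ be a compact region bounded by a smooth connected surface $\Sigma$, and let $w=w(\Sigma)$. Then $w\ge0$ and*
$$\operatorname{cap}(K)\ge(1-2\sqrt w)\,R(K).$$

*Proof.* Let $\nu$ be the outward normal, $A$ the area of $\Sigma$, and $V$ the volume of $K$. Norms are taken in $L^2(\Sigma)$, and $H_\pm$ are the positive and negative parts of $H$.

Consider the points where $\Sigma$ touches a supporting plane. Their Gauss image is the whole sphere. At these points $H\ge0$ and the Gauss curvature lies in $[0,H^2/4]$. Hence $\int H_+^2\ge16\pi$, which is Willmore's inequality. It gives $w\ge0$ and $\|H_-\|\le\sqrt w$.

Fix $y\in\Sigma$ and let $X=(x-y)/|x-y|^2$, so that $\operatorname{div}_\Sigma X=2(X\cdot\nu)^2$. The divergence theorem on $\Sigma$ minus a shrinking disc about $y$ gives $\int2(X\cdot\nu)^2=\int HX\cdot\nu-2\pi$. Equivalently,
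$$\|H-4X\cdot\nu\|^2=w.\tag{2}$$
(This is Simon's identity [Si]. Lamm and Schätzle [LS] also use it to prove stability.)

We may assume that $w\le1/4$ and that the smallest ball containing $K$ is $\overline B$. Since $|x-y|^2\le4$, (2) gives
$$\big\|(1+|x|^2-2x\cdot y)H-4(x-y)\cdot\nu\big\|\le4\sqrt w\qquad\text{for all }y\in\Sigma\cap\partial B .$$
The function inside the norm is affine in $y$. By minimality of the ball, $0$ is a convex combination of points of $\Sigma\cap\partial B$. Therefore
$$e:=(1+|x|^2)H-4x\cdot\nu\quad\text{satisfies}\quad\|e\|\le4\sqrt w .$$

We now use $1+|x|^2\ge2|x\cdot\nu|$ twice. First, it gives $|H|\le2+|e|$. Hence $4\sqrt\pi\le\|H\|\le2\sqrt A+4\sqrt w$, that is,
$$\sqrt A\ge2\sqrt\pi-2\sqrt w.$$
Second, it gives
$$4x\cdot\nu=(1+|x|^2)(|H|-2H_-)-e\ \ge\ 2H\,x\cdot\nu-4H_--e .$$
Integrate this, using $\int x\cdot\nu=3V$, $\int H\,x\cdot\nu=2A$ and Cauchy–Schwarz. We obtain
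$$3V\ge\sqrt A\,(\sqrt A-2\sqrt w)\ge(2\sqrt\pi-4\sqrt w)^2\ge4\pi(1-2\sqrt w)^3 .$$
The Poincaré–Faber–Szegő inequality finishes the proof. ∎

## 3. The test function

For $p\in\Omega$, let $U_p$ be the image of $\Omega\setminus\{p\}$ under the inversion $x\mapsto(x-p)/|x-p|^2$. Put $K_p=\mathbb R^3\setminus U_p$. This is a compact region with $0$ in its interior. It is connected because its boundary is.

**Lemma 2.** *If $\partial\Omega$ is connected and (1) holds with $0<\delta\le1/4$, then*
$$\operatorname{cap}(K_p)\ge(1-23\delta^{1/4})\,R(K_p)\qquad\text{for every }p\in\Omega .$$

*Proof.* Write $K=K_p$ and $U=U_p$, and let $u$ be the capacitary potential of $K$. Put $g=|\nabla u|$ on $\overline U$. For $0<t\le1$, put $K_t=\{u\ge t\}$ and $\Sigma_t=\partial K_t$.

Almost every $t$ is a regular value by Sard's theorem, and every $t$ near $1$ is regular by Hopf's lemma. By the maximum principle, both $\{u>t\}$ and $\{u<t\}$ are connected for $0<t<1$. By Jordan–Brouwer separation, each regular $\Sigma_t$ is therefore connected. Its Gauss curvature $\kappa$ thus satisfies $\int_{\Sigma_t}\kappa\le4\pi$. Its mean curvature is $H=\nabla g\cdot\nabla u/g^2$.

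**Step 1: a convex function.** We combine Bochner's formula with Gauss–Bonnet, as in [St, AMO, Mi, CG]. For regular $t$, set
$$F(t)=\int_{\Sigma_t}g^2,\qquad J(t)=\int_{\Sigma_t}\frac{|\nabla g|^2}{g^2}\ \ge\ \int_{\Sigma_t}H^2 .$$
Apply the divergence theorem and the coarea formula to the Lipschitz field $g\nabla u$. They show that $F$ extends to a locally absolutely continuous function on $(0,1]$, smooth near $1$, with $F'=\int_{\Sigma_t}Hg$. The flux $\int_{\Sigma_t}g$ is constant and $g=O(u^2)$ at infinity, so $F(t)=O(t^2)$ as $t\to0$.

Where $g>0$, splitting $\nabla^2u$ into tangential and normal parts gives
$$|\nabla^2u|^2=g^2|\mathrm{II}|^2+2|\nabla g|^2-g^2H^2=2|\nabla g|^2-2\kappa g^2,$$
where $\mathrm{II}$ is the second fundamental form of the level set. Bochner's formula $g\Delta g+|\nabla g|^2=|\nabla^2u|^2$ then reads
$$g\Delta g=|\nabla g|^2-2\kappa g^2 .$$

The function $g=\sup_{|\xi|=1}\partial_\xi u$ is subharmonic in $U$. So $\Delta g$ is a nonnegative measure, and in a lower bound we may discard its part on $\{g=0\}$. For $0\le\psi\in C_c^\infty(0,1)$, the coarea formula gives
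$$\int_0^1\psi''F=\int_Ug\,\Delta(\psi(u))=\int_U\psi(u)\,\Delta g\ \ge\ \int_0^1\psi\,(J-8\pi).$$
Put $Z(t)=F(t)-4\pi t^2$. We have shown that, as measures,
$$F''\ge J-8\pi,\qquad Z''\ge w(\Sigma_t)\ge0.\tag{3}$$
Thus $Z$ is convex, with $Z(0)=Z'(0)=0$. Consequently
$$0\le Z(t)\le tZ(1),\qquad \int_0^1(1-t)\,w(\Sigma_t)\,dt\le Z(1).\tag{4}$$

**Step 2: $Z(1)<60\delta$.** By conformal invariance,
$$E(f):=\int_U|\nabla f|^2-\frac14\int_{\partial K}Hf^2\ \ge\ \max\Big\{Q(\Omega)\|f\|^2_{L^6(U)},\ Q(\Omega,\partial\Omega)\|f\|^2_{L^4(\partial K)}\Big\}\tag{5}$$
for $f\in H^1(U)$ with bounded support. Cutting off at infinity extends (5) to all $f=O(1/|z|)$ with $\nabla f\in L^2(U)$.

Following [MY], take $f=\phi(u)\sqrt g$, with $\phi$ smooth on $[0,1]$. By (3),
$$\int_{\{g>0\}}\frac{|\nabla g|^2}{g}=\int_0^1J\le F'(1)+8\pi<\infty.$$
Approximating $\sqrt g$ by $\sqrt{g+s}$ as $s\downarrow0$, we see that $\sqrt g$ has a weak gradient in $L^2(U)$. So $f$ is admissible in (5). The coarea formula gives
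$$E(f)=\int_0^1\Big(\phi'^2F+\phi\phi'F'+\tfrac14\phi^2J\Big)dt-\tfrac14\phi(1)^2F'(1).$$
Insert $J\le F''+8\pi$ and integrate by parts. The boundary term cancels, leaving
$$E(f)\le\int_0^1\Big(\phi'^2F+\tfrac12\phi\phi'F'+2\pi\phi^2\Big)dt.\tag{6}$$

*For the Sobolev quotient,* take $\phi=1$. Then $E(f)\le2\pi$ and $\int_{\partial K}f^4=4\pi+Z(1)$. By (1) and (5),
$$Z(1)\le4\pi\big((1-\delta)^{-2}-1\big)<60\delta .$$

*For the Yamabe quotient,* take $\phi=(1+t^2)^{-1/2}$. Substitute $F=4\pi t^2+Z$ in (6), integrate the $Z'$ term by parts, and use $Z(t)\le tZ(1)$. This gives
$$E(f)\le\frac{3\pi^2}8+\int_0^1\frac{(1-t^2)Z(t)}{2(1+t^2)^3}\,dt-\frac{Z(1)}8\ \le\ \frac{3\pi^2}8-\frac{Z(1)}{16}.$$
Here we used $\int_0^1\frac{t^2}{(1+t^2)^3}\,dt=\frac\pi{32}$ and $\int_0^1\frac{t(1-t^2)}{(1+t^2)^3}\,dt=\frac18$. Since $Z\ge0$, we also have $\int_Uf^6=\int_0^1\phi^6F\ge\pi^2/8$. So (1) and (5) give $E(f)\ge(1-\delta)\,3\pi^2/8$. Hence $Z(1)\le6\pi^2\delta<60\delta$.

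**Step 3: a good level.** Let $0<\tau<1$. By (4) and Step 2, some regular $t\in(1-\tau,1)$ has $w(\Sigma_t)\le120\delta/\tau^2$. Outside $K_t$, the capacitary potential of $K_t$ is $u/t$. So Lemma 1 gives
$$\operatorname{cap}(K)=t\operatorname{cap}(K_t)\ge t\,\big(1-22\sqrt\delta/\tau\big)\,R(K_t).\tag{7}$$
Take $\tau=\delta^{1/4}$ and use $R(K_t)\ge R(K)$. (If $23\tau\ge1$, there is nothing to prove.) ∎

## 4. The harmonic radius

Write the Dirichlet Green function of $\Omega$ as $|x-y|^{-1}-h_\Omega(x,y)$. The function $h_\Omega$ is smooth, positive, symmetric, and harmonic in each variable. The *harmonic radius*, introduced by Hersch (see [BF]), is the smooth function
$$\rho(x)=\rho_\Omega(x)=\frac1{h_\Omega(x,x)} .$$
It scales like a length. The Kelvin transform $|z|^{-1}h_\Omega(p+z/|z|^2,p)$ is harmonic in $U_p$, equals $1$ on $\partial K_p$, and vanishes at infinity. Hence
$$\operatorname{cap}(K_p)=\frac1{\rho(p)}.\tag{8}$$

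For a ball $D=B(a,b)$ we have $\rho_D(x)=(b^2-|x-a|^2)/b$. So the scale-invariant matrix
$$S(\rho)=2\rho\,\nabla^2\rho-(|\nabla\rho|^2-4)I$$
vanishes identically for every ball. We write $|S|$ for its operator norm.

**Lemma 3.** *Suppose that $0\le\eta\le1/2$ and*
$$\operatorname{cap}(K_p)\ge(1-\eta)R(K_p)\qquad\text{for all }p\in\Omega.\tag{9}$$
*Then $\rho\to0$ at $\partial\Omega$, and $|S(\rho)|\le C\eta$ in $\Omega$.*

*Proof.* The set $K_p$ contains $0$ and a point of norm $1/\operatorname{dist}(p,\partial\Omega)$. So (8) and (9) give $\rho(p)\le4\operatorname{dist}(p,\partial\Omega)$. This proves the first claim.

Fix $p$. The exterior of the smallest ball containing $K_p$, together with $\infty$, inverts back to a ball $D$ with $p\in D\subset\Omega$. Formula (8) for $D$ says that $R(K_p)=1/\rho_D(p)$.

Scale so that $\rho_D(p)=1$. The formula for $\rho_D$ then shows that
$$B(p,\tfrac12)\subset D,\qquad|\nabla\rho_D(p)|\le2,\qquad|\nabla^2\rho_D|\le2 .$$

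Consider $k=h_D-h_\Omega$ on $D\times D\subset\mathbb R^6$. It is harmonic. It is nonnegative, because Green functions increase with the domain. By (8) and (9), $k(p,p)\le\eta$. Harnack's inequality and the interior derivative estimates, on the ball of radius $1/2$ about $(p,p)$, give
$$|\nabla k(p,p)|+|\nabla^2k(p,p)|\le C\eta .$$
On $D$ we have
$$\rho(x)=\frac{\rho_D(x)}{1-\rho_D(x)\,k(x,x)},$$
and the denominator is at least $1/2$ at $p$. So the values and the first two derivatives of $\rho$ and $\rho_D$ at $p$ differ by at most $C\eta$. Since $S(\rho_D)=0$, we get $|S(\rho)(p)|\le C\eta$. ∎

## 5. Gradient lines and the proof of the theorem

**Lemma 4.** *Suppose that $\rho\to0$ at $\partial\Omega$ and $|S(\rho)|\le4\theta$, where $\theta\le1/2$. Then $\Omega$ is diffeomorphic to $B$. Moreover, there is a ball $B(x_0,r)\subset\Omega$ such that every point of $\Omega$ is joined to $x_0$ by a path in $\Omega$ of length less than $(1+2\theta)r$.*

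*Proof.* At a critical point, $2\rho\nabla^2\rho=S-4I$ is negative definite. So every critical point is a nondegenerate local maximum. The sets $\{\rho\ge a\}$ with $a>0$ are compact, so every trajectory of $\nabla\rho$ converges to such a point. The basins of attraction are open and disjoint, and $\Omega$ is connected. Hence there is exactly one critical point $x_0$.

Scale so that $\rho(x_0)=1$. By the Morse lemma, $\{\rho\ge a\}$ is a smooth closed ball for $a$ slightly less than $1$. The flow identifies $\{\rho\le a\}$ with $\{\rho=a\}\times(0,a]$. So $\Omega$ is diffeomorphic to $B$.

Parametrize a nonconstant trajectory by the value of $\rho$, and let $\xi=\nabla\rho/|\nabla\rho|$. Then
$$\frac d{d\rho}\,\frac{|\nabla\rho|^2}\rho=\frac{2\rho\nabla^2\rho(\xi,\xi)-|\nabla\rho|^2}{\rho^2}=\frac{S(\xi,\xi)-4}{\rho^2}.\tag{10}$$
Integrating up to $x_0$, where $\rho=1$ and $\nabla\rho=0$, gives
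$$4(1-\theta)(1-\rho)\le|\nabla\rho|^2\le4(1+\theta)(1-\rho).$$
In other words, $\sigma=\sqrt{1-\rho}$ is almost a distance function:
$$\sqrt{1-\theta}\le|\nabla\sigma|\le\sqrt{1+\theta}\qquad\text{on }\Omega\setminus\{x_0\}.$$

We have $\sigma(x_0)=0$ and $\sigma\to1$ at $\partial\Omega$. Apply the upper bound on the segment from $x_0$ to a nearest boundary point. It gives $B(x_0,r)\subset\Omega$ with $r=(1+\theta)^{-1/2}$. By the lower bound, the trajectory from any $x\in\Omega$ to $x_0$ has length at most
$$\frac{\sigma(x)}{\sqrt{1-\theta}}<r\sqrt{\frac{1+\theta}{1-\theta}}\le(1+2\theta)r .\qquad∎$$

**Proof of the Theorem.** For $\delta_0$ small, Lemmas 2 and 3 show that Lemma 4 applies with $\theta=C\delta^{1/4}$. Put $\varepsilon=2\theta$. Statement (a) is immediate.

For (b), note that the ball $B(x_0,r)$ is convex, so it embeds isometrically in $\Omega$ with its length metric. A path of length less than $(1+\varepsilon)r$ that ends at $x_0$ reaches this ball within length $\varepsilon r$. So the ball is $\varepsilon r$-dense in that metric, which proves (b).

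Lemma 4 gives the first half of (c). It follows that $\chi(\partial\Omega)=2\chi(\overline\Omega)=2$. So $\partial\Omega$ is a sphere, and Alexander's theorem gives the second half. ∎

## Appendix: the exponent 1/2

Nothing above depends on this appendix.

**Proposition.** *The Theorem holds with $\varepsilon=C\delta^{1/2}$, after changing the absolute constants.*

For the Sobolev quotient this exponent is optimal. Indeed, let $Y\neq0$ be a spherical harmonic of degree two. The domain with radial function $1+sY$ has deficit $O(s^2)$ by [MS, §2]. Its largest and smallest widths differ by an amount of order $|s|$.

*Proof.* Let $\eta$ be the least nonnegative number for which (9) holds. It is small by Lemma 2. By Lemmas 3 and 4, it suffices to show that $\eta\le C\sqrt\delta$. We know that $|S(\rho)|\le4\theta$ with $\theta=C\eta$, and we may assume $\theta\le1/18$.

Fix $p$, and normalize so that $p=0$ and $\rho(0)=1$. We use the notation of Section 3, so $\operatorname{cap}(K)=1$. On $U$, put
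$$P(z)=|z|^2\rho(z/|z|^2).$$
The chain rule gives $S(P)(z)=T\,S(\rho)(z/|z|^2)\,T$, where $T$ is the reflection in $z^\perp$. Hence $|S(P)|\le4\theta$. Also $P\to0$ at $\partial K$, while $P=|z|^2+O(|z|)$ and $\nabla P=2z+O(1)$ at infinity.

Thus $\infty$ has a nonempty open basin of attraction for $\nabla P$. The connectedness argument of Lemma 4 shows that every trajectory tends to $\infty$, where $|\nabla P|^2/P\to4$. Integrating (10) for $P$, and then taking the trace of $S(P)$, we get
$$\big|\,|\nabla P|^2-4(1+P)\big|\le4\theta,\qquad\Delta P\le6+\frac{12\theta}P.\tag{11}$$

Define
$$\Phi(s)=\frac12\int_0^s(1+1/y)^{9\theta}(1+y)^{-3/2}\,dy .$$
By (11),
$$\frac{\Delta\Phi(P)}{\Phi'(P)}\le6+\frac{12\theta}P-4\Big(1-\frac\theta{1+P}\Big)\Big(\frac32+\frac{9\theta}P\Big)\le0 .$$
Since $\Phi(0)=0$ and $\Phi(\infty)\ge1$, the maximum principle gives $1-u\le\Phi(P)$. Bernoulli's inequality gives $(1+1/y)^{9\theta}\le(1+y^{-1/2})^{18\theta}\le1+18\theta y^{-1/2}$. Therefore
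$$u\ge(1+P)^{-1/2}-18\theta\sqrt P.\tag{12}$$

Let $44\sqrt\delta\le\tau\le1/2$, and choose $t\in(1-\tau,1)$ as in (7). Let $d=\operatorname{dist}(K,\Sigma_t)$. We claim that
$$d\ge1/t-1-C\theta\sqrt\tau .$$
This is clear if $d\ge2\tau$. Otherwise, consider a point of $\Sigma_t$ nearest to $K$. There (11) gives $\sqrt{1+P}\le1+(1+\theta)d$, so $P\le C\tau$. Then (12) gives $\sqrt{1+P}\ge1/t-C\theta\sqrt\tau$. These two bounds prove the claim.

Since $K_t$ contains the $d$-neighborhood of $K$, (7) gives
$$R(K)+d\le R(K_t)\le1/t+C\sqrt\delta/\tau .$$
Hence $R(K)-1\le C\eta\sqrt\tau+C\sqrt\delta/\tau$. As $p$ was arbitrary,
$$\eta\le C\eta\sqrt\tau+C\sqrt\delta/\tau .$$
Fix an absolute $\tau\le1/2$ with $C\sqrt\tau\le1/2$, and take $\delta_0\le(\tau/44)^2$. Then $\eta\le C\sqrt\delta$. ∎
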